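\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts,amssymb}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\em Proof.} }{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\bigskip\noindent{\bf #1}\ }

\title{Chaotic temperature dependence at positive temperature, for discrete spins.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct nearest-neighbour models with finitely many spin values, in any
dimension $d\geq3$, for which no choice of Gibbs measures converges as the
temperature approaches a given positive value. A variant does the same at zero
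temperature in any dimension $d\geq2$. Both results cover all Gibbs measures,
translation invariant or not.
\end{abstract}

\section{Introduction}

In the familiar lattice models, a phase can be followed continuously as the
temperature approaches any given value from one side, even if a transition
takes place at that value. Van Enter and Ruszel \cite{ER} showed that this can
fail at zero temperature. Their $N$-vector models have a nearest-neighbour
potential made of infinitely many nested wells, and on cooling {\em all} Gibbs
measures switch infinitely often between ferromagnetic and antiferromagnetic
behaviour. They left two questions: can such ``chaotic temperature dependence''
occur for discrete spins, and can it occur at a positive temperature?

The two questions have since been treated separately. For finitely many spin
values and finite range, the zero-temperature limit always exists in $d=1$
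\cite{B}. Chazottes and Hochman \cite{CH} obtained non-convergence for
exponentially decaying interactions in $d=1$, and for finite-range interactions
in $d\geq3$. Finite-range examples in $d=2$ were found in \cite{CS,BBDT}, and
the possible sets of limit points were studied in \cite{GST}. These
finite-range constructions embed Turing machines in tilings. They concern zero
temperature and translation-invariant Gibbs measures; whether {\em every}
family of Gibbs measures can fail to converge is posed as a problem in
\cite[Section 1.3]{CH}. Coronel and Rivera-Letelier \cite{CR1} proved, for
smooth $XY$ chains and for exponentially decaying interactions, a ``sensitive
dependence'': a small perturbation produces non-convergence along any prescribed
sequence of temperatures tending to zero. In \cite{CR2} they gave the first
example at a positive temperature. It belongs to smooth dynamics, the potential
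being the unbounded function $-\log|Df|$ of a quadratic-like map $f$. We know of
no earlier finite-range lattice example at positive temperature.

Here we answer both questions with a single model. Its spins take finitely many
values, and its interaction is nearest-neighbour, translation invariant and
integer-valued, with no hard constraints. As the inverse temperature tends to
$\ln2$, from either side, the magnetization of every Gibbs measure at every
site changes infinitely often from nearly $+1$ to nearly $-1$ and back. Sensitive
dependence holds as well. A variant works at zero temperature in $d\geq2$, and
solves the problem of \cite{CH}. No tilings or Turing machines are used.

Several ingredients are classical. Stacking ferromagnetic layers, so that a
one-dimensional ground state survives at positive temperature, is the device of
\cite{EMZ}. Our one-dimensional problem is a repulsive lattice gas of the kind
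solved in \cite{Hu,PU}. Temperature-dependent couplings are produced by
decoration \cite{F}, and Markov kernels serve as Boltzmann weights as in
\cite{GKLM}. In the final contour estimate a volume term pays for the entropy of
holes, as in Zahradn\'{\i}k's version of Pirogov--Sinai theory \cite{Za}. What
makes the construction tractable is that the layers decouple {\em exactly} at
the critical temperature, so that first-order perturbation theory suffices.

\section{Notation and Result}

We write $\mathcal G(\beta)$ for the set of all Gibbs measures \cite{G} at
inverse temperature $\beta$, the a priori measure being counting measure. A model
has chaotic temperature dependence (CTD) at $\beta_c\in(0,\infty]$ if there is a
sequence $\beta_n\to\beta_c$ such that no sequence $\mu_n\in\mathcal G(\beta_n)$
converges weakly.

We define the model in two cases, from which the others will follow:
\[
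\text{(P)}\quad d=3,\ \beta_c=\ln2;\qquad\qquad
\text{(Z)}\quad d=2,\ \beta_c=\infty .
\]
The last coordinate direction of $\Z^d$ is called vertical, and $x^+$ is the site
just above $x$. Horizontal hyperplanes are {\em layers} and vertical lines are
{\em columns}. Each site carries three {\em main variables}: a colour
$\omega_x\in\{0,1,\dots,5\}$ and two signs $y_x,\sigma_x\in\{-1,1\}$.

Among the ordered pairs of non-zero colours we call
\[
12,\quad 23,\quad 32,\quad 31,\qquad 14,\quad 45,\quad 54,\quad 41
\]
{\em allowed}, and the other seventeen {\em forbidden}. For $1\le j\le5$ let
$\chi_j(\omega)=\1_{\omega=j}-\1_{\omega=0}$; these functions have mean zero under
the uniform law. Put
\begin{gather*}
u=\chi_1,\qquad \varphi=\chi_4+\chi_5-\chi_2-\chi_3,\qquad
F(\omega,\omega')=\sum_{ij\text{ forbidden}}\chi_i(\omega)\chi_j(\omega'),\\
G_x=u(\omega_x)\,y_x+2F(\omega_x,\omega_{x^+})+25\cdot\1_{\omega_x=0}.
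\end{gather*}
Then $|u|,|\varphi|\le1$, $-5\le F\le17$ and $|G_x|\le60$.

Each site also carries finitely many {\em auxiliary variables}. The first is a
three-valued selector. According to its value, $\xi_x$ denotes
\[
y_x,\qquad \sgn\bigl(u(\omega_x)+\tfrac12\bigr)\qquad\text{or}\qquad
\sgn\bigl(u(\omega_x)-\tfrac12\bigr).
\]
The others are {\em coins}. A coin $c$ has three values, each with a sign
$\zeta(c)$ and an energy $U(c)$. The three pairs $(\zeta,U)$ are
\[
(1,1),\ (1,1),\ (-1,0)\ \text{ in case (P)},\qquad
(1,0),\ (1,1),\ (-1,0)\ \text{ in case (Z)}.
\]
Let $g$ be an integer-valued function of the main variables at $x$ and $x^+$, with
$|g|\le60$. We write
\[
D_k[g]=\sum_{j=-59}^{60}\Bigl(\sum_{i=1}^kU(c_{ji})
+\sgn\bigl(g-j+\tfrac12\bigr)\prod_{i=1}^k\zeta(c_{ji})\Bigr),
\]
where the $c_{ji}$ are coins at $x$ which occur in no other term. The (formal)
Hamiltonian is
\begin{equation}\label{H}
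\begin{split}
H^\theta={}&J_0\sum_{\langle x,x'\rangle\text{ horizontal}}\1_{\omega_x\ne\omega_{x'}}
+K_0\sum_{\langle x,x'\rangle}\1_{\sigma_x\ne\sigma_{x'}}
-\theta\sum_x\xi_x\,y_{x^+}\\
&+\sum_x\Bigl(D_{24}[G_x]+D_{28}[-u(\omega_x)]+D_{30}[-\sigma_x\varphi(\omega_x)]\Bigr).
\end{split}
\end{equation}
Here $J_0$ and $K_0$ are large integers and $\theta\in[1,2]$. If all variables at a
site are regarded as one spin, this is a translation-invariant nearest-neighbour
model with a finite spin space. For $\theta=1$ it is integer-valued.

The mechanism is as follows. Each layer is an ordered Potts model and acts as a
single colour. The $y$-variables transmit an exponentially decaying repulsion
between layers of colour $1$. These layers have a chemical potential which,
relative to the repulsion, vanishes at $\beta_c$. Their optimal spacing therefore
runs through all large integers as $\beta\to\beta_c$. Odd gaps must be filled with
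the colours $2,3$ and even gaps with $4,5$. The function $\varphi$ reads off this
parity, and acts as a weak field on the Ising spins $\sigma$.

\begin{theorem}\label{main}
Let $0<\eta<\frac12$. Suppose that $d\geq3$ and $0<\beta_c<\infty$, or that $d\geq2$
and $\beta_c=\infty$. There are a translation-invariant nearest-neighbour model on
$\Z^d$ with a finite spin space and finite energies, a $\pm1$-valued function
$\sigma$ of the spin, and a sequence $\beta_n\uparrow\beta_c$, such that
\begin{equation}\label{osc}
\mu\bigl(\sigma_x=(-1)^n\bigr)\geq1-\eta
\qquad\text{for all }\mu\in\mathcal G(\beta_n)\text{ and all }x\in\Z^d .
\end{equation}
In particular CTD occurs at $\beta_c$. If $\beta_c<\infty$, then \eqref{osc} also
holds along a sequence decreasing to $\beta_c$. For $\beta_c=\ln2$ and
$\beta_c=\infty$ the interaction is integer-valued.
\end{theorem}

\begin{theorem}\label{sens}
The interaction of Theorem \ref{main} is an endpoint of a line segment of
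nearest-neighbour interactions with the following property. Let
$\beta_k\to\beta_c$ be any sequence with $\beta_k\ne\beta_c$. For every interaction
in a dense $G_\delta$ subset of the segment, no sequence
$\mu_k\in\mathcal G(\beta_k)$ converges.
\end{theorem}

It suffices to treat (P) and (Z). Multiplying the Hamiltonian by a constant moves
$\ln2$ to any finite $\beta_c$. In higher dimensions we put non-interacting copies
of the model on parallel slices; by the DLR equations, the marginal of any Gibbs
measure on a slice is a Gibbs measure of that slice.

From now on $\beta\geq\frac12$ and $\beta\ne\beta_c$. Constants $C$, and those
implied by $O(\cdot)$ and $\asymp$, may depend on $J_0$ but not on $\beta$,
$\theta$ or the volume. For finite $\Lambda\subset\Z^d$, $\partial\Lambda$ is the
set of bonds with exactly one end in $\Lambda$.

\step{Summing out the auxiliary variables.}
Under the weights $e^{-\beta U}$ the mean sign of a coin is
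\[
t=\frac{2e^{-\beta}-1}{2e^{-\beta}+1}\ \text{ in case (P)},\qquad
t=\frac{e^{-\beta}}{2+e^{-\beta}}\ \text{ in case (Z)}.
\]
In both cases $t\ne0$, and $t\to0$ as $\beta\to\beta_c$. Write
$g_j=\sgn(g-j+\frac12)$, so that $\sum_{j=-59}^{60}g_j=2g$. Up to factors depending
only on $\beta$, the sum of $e^{-\beta D_k[g]}$ over its coins is
\[
\prod_j\bigl(1-g_j\,t^k\tanh\beta\bigr)\ \propto\ e^{-\kappa_kg},\qquad
\kappa_k=2\artanh(t^k\tanh\beta).
\]
The three values of $\xi_x$ add up to $y_x+2u(\omega_x)$. Hence the sum of
$e^{\theta\beta\xi_xy_{x^+}}$ over the selector is proportional to
$p(y_{x^+}|y_x,\omega_x)$, where
\[
p(y'|y,\omega)=\tfrac12\bigl(1+\lambda y'(y+2u(\omega))\bigr),\qquad
\lambda=\tfrac13\tanh(\theta\beta)\in[\tfrac17,\tfrac13).
\]
Note that $p$ is a probability distribution in $y'$. The main variables thus have
weights $e^{-\mathcal H}$, with
\begin{equation}\label{Heff}
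\mathcal H=\mathcal H_0+\varepsilon\sum_x\bigl(G_x-2\delta u(\omega_x)\bigr)
-h\sum_x\sigma_x\varphi(\omega_x)
+K\sum_{\langle x,x'\rangle}\1_{\sigma_x\ne\sigma_{x'}},
\end{equation}
\[
\mathcal H_0=J\sum_{\langle x,x'\rangle\text{ horizontal}}\1_{\omega_x\ne\omega_{x'}}
-\sum_x\ln p(y_{x^+}|y_x,\omega_x).
\]
Here $J=\beta J_0$, $K=\beta K_0$, and
\begin{equation}\label{scales}
\varepsilon=\kappa_{24}\asymp t^{24},\qquad
\delta=\frac{\kappa_{28}}{2\kappa_{24}}\asymp t^4,\qquad
h=\kappa_{30}\asymp t^{30}.
\end{equation}
These three numbers are positive, and $\delta<\frac12$.

The marginal of any $\mu\in\mathcal G(\beta)$ on the main variables is a Gibbs
measure for $\mathcal H$. Indeed, condition on everything except the main variables
in a finite set $\Lambda$ and the auxiliary variables at the sites $x$ with
$x\in\Lambda$ or $x^+\in\Lambda$. Summing over the latter gives the Gibbs kernel of
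$\mathcal H$ in $\Lambda$, and this kernel depends on main variables only.

The optimal spacing will be determined by the function
\[
b(\ell)=\lambda^\ell\bigl(1+\ell(1-\lambda)\bigr),\qquad
(\ln b)'(\ell)=\ln\lambda+\frac{1-\lambda}{1+\ell(1-\lambda)}.
\]
It decreases strictly from $1$ to $0$ on $[0,\infty)$, and $(\ln b)'\le-1$ for
$\ell\geq11$. Define $n_*=n_*(\beta,\theta)$ by $b(n_*)=\delta$. Then $n_*$ is
continuous and, uniformly in $\theta$,
\begin{equation}\label{nstar}
n_*\sim\frac{4\ln(1/|t|)}{\ln(1/\lambda)}\qquad(\beta\to\beta_c).
\end{equation}
Both theorems will follow from the next statement.

\begin{proposition}\label{window}
One can choose $J_0$ and $K_0$ so that the following holds for all $\beta$ close
enough to $\beta_c$ and all $\theta\in[1,2]$. If the integer $n$ satisfies
\begin{equation}\label{win}
n-\tfrac34<n_*(\beta,\theta)<n-\tfrac14,
\end{equation}
then every Gibbs measure $\mu$ for \eqref{Heff} has
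$\mu(\sigma_x=(-1)^n)\geq1-\eta$ at every site.
\end{proposition}

Let $P(g)$, for $g\in\mathbb R$, be the pressure (the limit of $\ln Z$ per site) of
the $(\omega,y)$-system with Hamiltonian
\begin{equation}\label{Hg}
\mathcal H_0+\varepsilon\sum_x\bigl(G_x-2\delta u(\omega_x)\bigr)-g\sum_x\varphi(\omega_x).
\end{equation}
We first show that under \eqref{win}, for $\beta$ close to $\beta_c$,
\begin{equation}\label{gap}
(-1)^n\bigl(P(h)-P(-h)\bigr)\geq h .
\end{equation}
Afterwards we deduce the proposition from \eqref{gap}.

\step{Reduction to a chain.}
Let $\pi$ be the uniform law on the six colours. In case (Z) we put $m=1$. In case
(P), $m$ is the order parameter of a layer, given by the following lemma.

\begin{lemma}\label{potts}
For all large $J$ there is $m=m(J)\in[0.95,1]$ with this property. Consider the
six-state Potts model with coupling $J$ in a square $Q\subset\Z^2$, with arbitrary
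boundary colours, and a site $v\in Q$ at distance $R$ from $Q^c$. The law of
$\omega_v$ is within $Ce^{-R}$, in total variation, of $m\nu+(1-m)\pi$ for some
probability $\nu$. If all boundary colours equal $j$, one can take for $\nu$ the
point mass at $j$. The constant $C$ does not depend on $J$.
\end{lemma}

\begin{proof}
We use the random-cluster representation with $q=6$ and bond parameter $1-e^{-J}$,
together with its FKG, comparison and domain Markov properties \cite{Gr}. Let
$\psi_Q$ and $\psi$ be the wired measures for $Q$ and for $\Z^2$. Put
$m=\psi(v\leftrightarrow\infty)$ and $\alpha_Q=\psi_Q(v\leftrightarrow Q^c)\geq m$.

The measure $\psi$ dominates Bernoulli percolation with a parameter that tends to
$1$ as $J\to\infty$. Counting dual paths then shows, for large $J$, that
$m\geq0.95$, and that each of the following events has $\psi$-probability at most
$Ce^{-R}$: no open circuit in $Q$ surrounds the box of radius $R/2$ about $v$; the
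cluster of $v$ is finite but leaves this box. Given the outermost such circuit,
the measure inside it is wired, so $v$ is joined to the circuit with probability
at least $\alpha_Q$. Hence $\alpha_Q\le m+Ce^{-R}$.

For given boundary colours, the bonds have the law $\psi_Q$ conditioned on a
decreasing event, namely that no open path joins boundary sites of different
colours. By FKG, $v$ is joined to the boundary with a probability
$\alpha\le\alpha_Q$, and $\alpha=\alpha_Q$ for constant boundary colours. If $v$ is
not joined to the boundary its colour is uniform. So its law is
$\alpha\nu'+(1-\alpha)\pi$, with $\nu'$ carried by the boundary colours. If
$\alpha<m$ this is exactly of the required form. Otherwise take $\nu=\nu'$.
\end{proof}

We fix $J_0\geq32$ so large that the lemma applies to all $J\geq J_0/2$. For a word
$s=(s_1,\dots,s_N)$ of colours and $|r|\le1$, let
\begin{equation}\label{EN}
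\begin{split}
E_N(s)={}&2m^2\sum_{z<z'}\lambda^{z'-z}u(s_z)u(s_{z'})+2m^2\sum_{z<N}F(s_z,s_{z+1})\\
&+m\sum_z\bigl(25\cdot\1_{s_z=0}-2\delta u(s_z)-r\varphi(s_z)\bigr),
\end{split}
\end{equation}
and let $\mathcal E(r)=\liminf_{N\to\infty}N^{-1}\min_sE_N(s)$.

\begin{lemma}\label{first}
For $\beta$ close to $\beta_c$ there is a number $P_*$, independent of $r$, such that
\[
P(\varepsilon r)=P_*-\varepsilon\,\mathcal E(r)+O(\varepsilon^{4/3})
\qquad\text{uniformly in }|r|\le1 .
\]
\end{lemma}

\begin{proof}
We work in $V\times\{1,\dots,N\}$, where $V=\{1,\dots,N\}^{d-1}$, with free boundary
conditions. Let $Z$ and $Z_0$ be the partition functions of \eqref{Hg}, with
$g=\varepsilon r$, and of $\mathcal H_0$. Let $\E_0$ be the expectation for
$\mathcal H_0$. Since $p$ is normalized, under $\E_0$ the layers of $\omega$ are
independent Potts models. Given $\omega$, the columns of $y$ are independent Markov
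chains with uniform initial values.

We first integrate out $y$. In one column write $u_z=u(\omega_z)$, $\Delta_1=y_1$ and
$\Delta_z=y_z-\lambda(y_{z-1}+2u_{z-1})$ for $z>1$. Given $\omega$, the $\Delta_z$ are
martingale differences bounded by $2$, and
\[
\sum_zu_zy_z=2\sum_{z<z'}\lambda^{z'-z}u_zu_{z'}+M,\qquad
M=\sum_z\Delta_z\sum_{z'\geq z}\lambda^{z'-z}u_{z'} .
\]
The increments of $M$ are bounded by $3$. The inequalities of Jensen and
Azuma--Hoeffding give $1\le\E_0(e^{-\varepsilon M}|\omega)\le e^{9\varepsilon^2N/2}$.
Therefore
\[
\ln\frac{Z}{Z_0}=\ln\E_0\exp\Bigl(-\varepsilon\sum_{v\in V}W_v\Bigr)+O(\varepsilon^2N^d),
\]
where $W_v$ is the expression \eqref{EN} with $m$ replaced by $1$, evaluated on the
colours of column $v$. We have $|W_v|\le CN$, and changing one colour changes $W_v$
by at most $C$. Let $s^*$ minimize $E_N$ and put
$E^*=E_N(s^*)+\frac{25}{6}(1-m)N$. It remains to show that, as $N\to\infty$ at
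fixed $\beta$,
\begin{equation}\label{toshow}
\frac1{N^d}\ln\E_0\exp\Bigl(-\varepsilon\sum_vW_v\Bigr)
=-\varepsilon\frac{E^*}N+O(\varepsilon^{4/3})+o(1).
\end{equation}

{\em Case (Z).} Here $m=1$, so $W_v\geq E^*$, which gives the upper bound. For the
lower bound keep only the configuration in which every column equals $s^*$. Its
probability is at least $6^{-N}(1+5e^{-J})^{-N^2}$, and
$e^{-J}\le e^{-32\beta}=O(\varepsilon^{4/3})$.

{\em Case (P).} Suppose that the colours in a column are independent, with laws
$m\nu_z+(1-m)\pi$. Each $\chi_j$ has $\pi$-mean zero, and the products in $W_v$
involve distinct layers. So the mean of $W_v$ is
\begin{equation}\label{mean}
\int E_N\,d(\nu_1\otimes\dots\otimes\nu_N)+\tfrac{25}{6}(1-m)N\ \geq\ E^*,
\end{equation}
with equality if each $\nu_z$ is the point mass at $s^*_z$. If the laws have this
form only up to $Ce^{-R}$, the mean changes by $O(Ne^{-R})$. Over the columns of a
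square of side $L$, the errors from Lemma \ref{potts} add up to $O(NL)$.

For the lower bound, restrict to the event that layer $z$ has colour $s_z^*$ along
the border of $V$, for every $z$. Its probability is at least $(e^{-4J}/6)^{4N^2}$.
Given this event, $\sum_vW_v$ has mean $N^2E^*+O(N^2)$, and Jensen's inequality
applies.

For the upper bound, let $L=\lceil\varepsilon^{-1/3}\rceil$. Choose
$\lfloor N/(L+2)\rfloor^2$ disjoint, non-adjacent squares of side $L$ in the interior
of $V$, and condition on the colours in all other columns. These other columns form
a fraction $O(1/L+L/N)$ of the total, and on them we use $W_v\geq E^*-CN$. The
squares are conditionally independent. For one square $Q$, the sum
$X=\sum_{v\in Q}W_v$ has conditional mean at least $L^2E^*-CNL$, by \eqref{mean}. It
is a function of $N$ conditionally independent layers, each of which changes it by
at most $CL^2$. The bounded-differences inequality \cite{McD} states that
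$\ln\E e^{-\varepsilon(X-\E X)}\le\varepsilon^2\sum_ic_i^2/8$ if the $i$-th
independent argument changes $X$ by at most $c_i$. So the logarithm of the
conditional mean of $e^{-\varepsilon X}$ is at most
\[
-\varepsilon L^2E^*+C\varepsilon NL+C\varepsilon^2NL^4 .
\]
The error per site is $O(\varepsilon/L+\varepsilon^2L^2)=O(\varepsilon^{4/3})$, which
proves \eqref{toshow}.
\end{proof}

\step{Ground states of the chain.}
We now compute $\mathcal E(r)$ for small $r$.

\begin{lemma}\label{chain}
If $n\geq12$ satisfies \eqref{win} and $|r|\le\delta/(8n^2)$, then
\[
\mathcal E(r)=f(n)-(-1)^n\,mr\Bigl(1-\frac1n\Bigr)+O(\delta^2),\qquad
f(\ell):=\frac{2m^2\lambda^\ell-2m\delta}{\ell}.
\]
\end{lemma}

\begin{proof}
A direct computation gives
\[
f(\ell+1)-f(\ell)=\frac{2m^2}{\ell(\ell+1)}\Bigl(\frac\delta m-b(\ell)\Bigr).
\]
By \eqref{win}, $b(n)\le e^{-1/4}\delta$ and $b(n-1)\geq e^{1/4}\delta$. As
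$0.95\le m\le1$, the bracket is at least $\delta/5$ for $\ell\geq n$ and at most
$-\delta/5$ for $\ell<n$. Setting $f(\infty)=\lim_\ell f(\ell)=0$, we obtain
\begin{equation}\label{fgap}
f(\ell)\geq f(n)+\frac{\delta}{4n^2}\geq f(n)+2|r|
\qquad\text{for all }\ell\in\{1,2,\dots,\infty\},\ \ell\ne n .
\end{equation}

Let $s$ be a word with $N_0$ zeros and $N_1$ forbidden pairs of adjacent letters.
Suppose that $z<z'$ are consecutive positions of the letter $1$, and that all
adjacent pairs in $s_z\dots s_{z'}$ are allowed. We then call $s_z\dots s_{z'-1}$ a
{\em block}. The possible blocks are $1(23)^k$ with $k\geq1$, and $14(54)^k$ with
$k\geq0$. Thus there is one of each length $\ell\geq3$, and the sum of $\varphi$ over
it is $(-1)^\ell(\ell-1)$.

We bound the terms of \eqref{EN} other than the one containing $r$.
\begin{itemize}
\item The first sum is at least $\sum_{\rm blocks}2m^2\lambda^\ell-2N_0$. Indeed, a
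negative term involves a zero, and $4\lambda/(1-\lambda)\le2$.
\item The second sum is at least $2m^2N_1-20N_0$.
\item The zeros contribute $25mN_0$.
\item At most $N_0+N_1+1$ letters $1$ fail to begin a block. As $2m\delta\le1$, the
term with $\delta$ is at least $-\sum_{\rm blocks}2m\delta-(N_0+N_1+1)$.
\end{itemize}
Since $25m\geq23$ and $2m^2\geq1$, it follows that
\[
E_N(s)\geq\sum_{\rm blocks}\ell f(\ell)-mr\sum_z\varphi(s_z)-1 .
\]
Assign the cost $f(\ell)-mr\varphi(s_z)$ to a position $z$ in a block of length
$\ell$, with $\ell=\infty$ if $z$ is in no block. For $\ell\ne n$ this is at least
$f(n)+|r|$, by \eqref{fgap}. Over a block of length $n$ its average is
$f(n)-(-1)^nmr(1-1/n)$, which is at most $f(n)+|r|$. This proves the lower bound.

For the upper bound, repeat the block of length $n$ periodically. Its energy per
site exceeds the lower bound by $2m^2\lambda^{2n}/(n(1-\lambda^n))$. This is
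$O(\delta^2)$, because $\lambda^n\le b(n)\le\delta$.
\end{proof}

Take $r=\pm h/\varepsilon$. By \eqref{scales} and \eqref{nstar} we have
$|r|\asymp t^6$ and $\delta/n^2\asymp t^4/\ln^2|t|$, so both lemmas apply near
$\beta_c$. They give
\[
(-1)^n\bigl(P(h)-P(-h)\bigr)=2mh\Bigl(1-\frac1n\Bigr)+O(\varepsilon\delta^2+\varepsilon^{4/3}).
\]
The error is $O(t^{32})$, whereas $h\asymp t^{30}$. This proves \eqref{gap}.

\step{From the pressure to all Gibbs measures.}
The pressure only sees spatial averages, and a Gibbs measure which is not
translation invariant might have a defect at the site we look at. To exclude this
we use a general estimate, valid for sets of any shape.

\begin{lemma}\label{shape}
Consider a translation-invariant finite-spin model with pressure $P$, whose
Hamiltonian consists of one-site terms and of nearest-neighbour terms bounded by
$J$ in absolute value. For every finite $\Lambda$ and every boundary condition, the
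partition function $Z$ in $\Lambda$ satisfies
$\bigl|\ln Z-P|\Lambda|\bigr|\le3J|\partial\Lambda|$.
\end{lemma}

\begin{proof}
Let $Z_\Lambda$ be the partition function with free boundary conditions. Let $\nu$
be a translation-invariant equilibrium state, so that $P$ is its entropy density
minus its energy density \cite{G}. The entropy of its marginal on $\Lambda$ is at
least $|\Lambda|$ times the entropy density, by the chain rule in lexicographic
order. Its mean energy in $\Lambda$ is within $J|\partial\Lambda|/2$ of $|\Lambda|$
times the energy density. The finite-volume variational principle gives
\begin{equation}\label{lower}
\ln Z_\Lambda\geq P|\Lambda|-\tfrac12J|\partial\Lambda| .
\end{equation}
Now place $k$ disjoint translates of $\Lambda$ in a large cube $B$, with $k/|B|$
bounded below. Remove their boundary bonds, and apply \eqref{lower} to the rest of
$B$. This yields
\[
\ln Z_B\geq k\ln Z_\Lambda+P(|B|-k|\Lambda|)-\tfrac32Jk|\partial\Lambda|-\tfrac12J|\partial B| .
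\]
Since $\ln Z_B=P|B|+o(|B|)$, we get
$\ln Z_\Lambda\le P|\Lambda|+\frac32J|\partial\Lambda|$. A boundary condition changes
$\ln Z_\Lambda$ by at most $J|\partial\Lambda|$.
\end{proof}

The lemma applies to \eqref{Hg} with our $J$: near $\beta_c$ the vertical bond terms
are bounded by $\ln(1+e^{2\theta\beta})+34\varepsilon\le6\beta\le J$.

We may assume that $n$ is even; for odd $n$ exchange the two values of $\sigma$ in
what follows. Let $\mu$ be any Gibbs measure for \eqref{Heff}. For finite $\Lambda$,
let $N_\Lambda$ be the number of sites of $\Lambda$ with $\sigma_x=+1$. Let $a_\Lambda$
be the number of bonds of $\partial\Lambda$ whose two $\sigma$-spins agree.

Condition on all main variables outside $\Lambda$, and sum over $(\omega,y)$ in
$\Lambda$. For a given $\sigma_\Lambda$, this sum is within a factor $e^{2hN_\Lambda}$
of a partition function of \eqref{Hg} with $g=-h$. For $-\sigma_\Lambda$ the same
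holds with $g=h$. Flipping $\sigma_\Lambda$ lowers the Ising energy by
$K(|\partial\Lambda|-2a_\Lambda)$. With $A=K-6J$, Lemma \ref{shape} and \eqref{gap}
therefore give
\[
\frac{\mu(-\sigma_\Lambda\,|\,\text{outside})}{\mu(\sigma_\Lambda\,|\,\text{outside})}
\geq\exp\bigl(A|\partial\Lambda|+h|\Lambda|-2Ka_\Lambda-4hN_\Lambda\bigr).
\]
The left side has $\mu$-expectation $1$. Hence, for every finite $\Lambda$,
\begin{equation}\label{flip}
\int e^{-2Ka_\Lambda-4hN_\Lambda}\,d\mu\le e^{-A|\partial\Lambda|-h|\Lambda|}.
\end{equation}

Call a finite non-empty set {\em solid} if both it and its complement are connected
by nearest-neighbour bonds. By the usual contour count (see e.g.\ \cite{LM}), at
most $C^k$ solid sets $S$ with $|\partial S|=k$ contain the origin. Also
$|S|\le|\partial S|^2$. Thus
\[
\rho(A):=\sum_{S\ni0,\ S\text{ solid}}|S|\,e^{-A|\partial S|}\longrightarrow0
\qquad(A\to\infty).
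\]
The point of the next lemma is that its bound does not depend on $h$.

\begin{lemma}\label{peierls}
Let $d\in\{2,3\}$, $h>0$, $K>0$ and $\rho(A)\le\frac1{56}$. If a probability measure
$\mu$ satisfies \eqref{flip} for all finite $\Lambda$, then
$\mu(\sigma_x=-1)\le\rho(A)$ for every $x$.
\end{lemma}

\begin{proof}
Take $x=0$. The {\em holes} of a finite connected set $\Lambda$ are the finite
components of its complement, and its {\em hull} is the union of $\Lambda$ and its
holes. The holes and the hull are solid, and their boundaries partition
$\partial\Lambda$. Put
\[
w(\Lambda)=\prod_{S\text{ hole of }\Lambda}4h|S| .
\]

Suppose $\sigma_0=-1$. Let $\Gamma_k$ be the set of sites reached from $0$ by a path of
at most $k$ steps through minus spins. Then
$a_{\Gamma_k}\le2d\,|\Gamma_{k+1}\setminus\Gamma_k|$. Since $|\Gamma_k|$ cannot grow
exponentially, some $\Gamma=\Gamma_k$ satisfies $2Ka_\Gamma\le h|\Gamma|/2$. This holds
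whether the minus cluster of $0$ is finite or infinite.

Let $\Lambda$ range over the sets obtained from $\Gamma$ by filling some of its holes.
Each is connected, its holes are the unfilled holes of $\Gamma$, and $N_\Lambda$ is at
most the total size of the filled ones. Consequently
\[
1\le\prod_{S\text{ hole of }\Gamma}\bigl(e^{-4h|S|}+4h|S|\bigr)
\le\sum_\Lambda w(\Lambda)\,e^{-4hN_\Lambda}.
\]
Moreover $\partial\Lambda\subset\partial\Gamma$ and $\Lambda\supset\Gamma$, so
$2Ka_\Lambda\le h|\Lambda|/2$. Extending the sum to all finite connected
$\Lambda\ni0$, we obtain the pointwise bound
\[
\1_{\sigma_0=-1}\le\sum_{\Lambda\ni0}w(\Lambda)\,e^{h|\Lambda|/2}\,e^{-2Ka_\Lambda-4hN_\Lambda}.
\]
We integrate, use \eqref{flip}, and group the sets by their hull $T$. With
$z_S=4h|S|e^{-A|\partial S|}$ this gives
\begin{equation}\label{hull}
\mu(\sigma_0=-1)\le\sum_{T\ni0,\ T\text{ solid}}e^{-A|\partial T|}
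\sum_{\Lambda\text{ with hull }T}e^{-h|\Lambda|/2}\prod_{S\text{ hole of }\Lambda}z_S .
\end{equation}

It suffices to show that the inner sum is at most $1$. Mark each solid $S\subset T$
independently with probability $z_S/(1+z_S)$. For given $\Lambda$, consider the event
that all its holes are marked and that no set meeting $\Lambda$ is marked. On this
event the union of the marked sets is $T\setminus\Lambda$, so different $\Lambda$ give
disjoint events. Every set involved in the event contains a site of $\Lambda$ or a
neighbour of one. The sum of their weights $z_S$ is thus at most
$(2d+1)|\Lambda|\cdot4h\rho(A)\le h|\Lambda|/2$. As $1/(1+z)\geq e^{-z}$, the
probability of the event is at least the term of $\Lambda$ in the inner sum of
\eqref{hull}.
\end{proof}

Choose $K_0$ so large that $\rho((K_0-6J_0)/2)\le\min(\eta,\frac1{56})$. Since
$A=\beta(K_0-6J_0)$ and $\beta\geq\frac12$, Proposition \ref{window} follows.

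\step{Proof of Theorem \ref{main}.}
Take $\theta=1$. The function $n_*$ is continuous and tends to infinity as
$\beta\to\beta_c$. Let $\beta$ increase towards $\beta_c$ from a fixed nearby value,
and for large $n$ let $\beta_n$ be the first point where $n_*=n-\frac12$. Then
$\beta_n\uparrow\beta_c$, and Proposition \ref{window} gives \eqref{osc}. Shifting the
index by an even number removes the restriction to large $n$. In case (P) the same
argument applies with $\beta$ decreasing to $\beta_c$. \hfill$\Box$

\step{Proof of Theorem \ref{sens}.}
In case (P) take the segment $H^\theta$, $1\le\theta\le2$, and put
$n_k(\theta)=n_*(\beta_k,\theta)$. In case (Z) take the segment $\theta H^1$ and put
$n_k(\theta)=n_*(\theta\beta_k,1)$. We discard finitely many $k$, so that
Proposition \ref{window} applies. By \eqref{nstar},
\[
n_k(\theta)\sim\frac{4\ln(1/|\beta_k-\beta_c|)}{\ln(3\coth(\theta\ln2))}
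\qquad\text{resp.}\qquad
n_k(\theta)\sim\frac{4\theta\beta_k}{\ln3}.
\]
In both cases $n_k(\theta')-n_k(\theta)\to\infty$ whenever $\theta<\theta'$.

Let $O_k^+$ be the set of $\theta$ for which $n-\frac34<n_k(\theta)<n-\frac14$ with
some even $n$, and define $O_k^-$ in the same way with odd $n$. These sets are open.
By the intermediate value theorem, both meet any given subinterval of $[1,2]$ once
$k$ is large. By Baire's theorem,
\[
\bigcap_j\Bigl(\bigcup_{k\geq j}O_k^+\ \cap\ \bigcup_{k\geq j}O_k^-\Bigr)
\]
is a dense $G_\delta$. For $\theta$ in this set, and any $\mu_k\in\mathcal G(\beta_k)$,
the probability $\mu_k(\sigma_0=1)$ is infinitely often at least $1-\eta$ and
infinitely often at most $\eta$. \hfill$\Box$

\section{Final remarks and conclusion}

Chaotic temperature dependence requires neither continuous spins, nor an infinite
range, nor a temperature tending to zero. In \cite{ER} the infinitely many scales
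are written into the potential. In our model they are the spacings $n$ of a layered
structure, and finitely many integer couplings generate all of them.

At zero temperature the condition $d\geq2$ cannot be improved, by \cite{B}. At
positive temperature $d=1$ is excluded by the Perron--Frobenius theorem, and we have
not settled $d=2$. Our argument needs the layers to be ordered over distances
which diverge at $\beta_c$, and one-dimensional layers provide this only when
$\beta_c=\infty$.

The spin space is very large, and we have not tried to reduce it. The interaction
singles out one lattice direction and has no continuous symmetry. Whether a
rotation-invariant $N$-vector model with a bounded potential, as in \cite{ER}, can be
chaotic at a positive temperature is a question our construction does not answer.

\end{document}
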